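\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DS}{\mathcal{DS}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bid}{\textsc{bid}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\title{Dynamic Geometric Vertex Cover via an Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore and Chan (2024) reduced fully dynamic minimum vertex cover (MVC) in geometric intersection graphs to two tasks: dynamic intersection detection, and static MVC on instances whose optimum is about half the number of objects or more. Their proof solves a linear program by multiplicative weight updates on top of a dynamic closest-pair structure, and then extracts a kernel by a perturbation argument.

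We give a shorter, combinatorial proof, which consists of an auction with small integer prices and a count of paths and cycles. It also gives somewhat more:
\begin{itemize}
\item The static algorithm is only called on instances with $n\le 2\,\OPT$, so the two auxiliary parameters of the original theorem disappear.
\item In bipartite intersection graphs, the dependence of the update time on $\eps$ drops from $1/\eps^7$ to $1/\eps^2$ for a $(1+\eps)$-approximate vertex cover, and from $1/\eps^3$ to $1/\eps^2$ for a $(1+\eps)$-approximate matching, up to logarithmic factors.
\end{itemize}
\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a set of geometric objects has a vertex for each object and an edge for each intersecting pair. We consider two optimization problems on such graphs. \emph{Minimum vertex cover} (MVC) asks for the fewest vertices that meet all edges, and \emph{maximum-cardinality matching} (MCM) asks for the largest number of disjoint edges. We want to keep a near-optimal solution while objects are inserted and deleted. One update can change a linear number of edges, so a fast algorithm has to reach the graph through geometric queries.

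\paragraph{Static MVC.}
The kernel of Nemhauser and Trotter~\cite{NT75} reduces MVC to instances with $n\le 2\,\OPT$, where $n$ is the number of vertices and $\OPT$ is the optimal value. On these instances an additive error of $\eps n$ is affordable, which makes approximation much easier. For example, Bar-Yehuda, Hermelin, and Rawitz~\cite{BHR11} used the kernel to obtain ratio $\frac32+\eps$ for rectangles.

\paragraph{Dynamic geometric MVC.}
Bhore and Chan made this reduction dynamic. Suppose that a class of objects has a dynamic intersection detection structure with time $O(\tau_0(n))$ per operation. Suppose also that it has a static $c$-approximation algorithm that runs in time $T(n)$ on instances with $n\le(2+O(\gamma))\,\OPT$. Their main theorem~\cite[Theorem~1]{BC24} states that, for $0\le\delta<\gamma<\frac14$ and under mild growth conditions on $T$, one can maintain a vertex cover with\footnote{The $\OO$ notation suppresses polylogarithmic factors.}
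\begin{equation}\label{eq:BC}
\text{ratio }\ c\Bigl(1+O\bigl(\sqrt{\delta/\gamma}+\eps\bigr)\Bigr)
\quad\text{and amortized update time }\
\OO\Bigl(\frac{\tau_0(n)}{\delta^2\eps}+\frac{T(n)}{\eps n}\Bigr).
\end{equation}
Polylogarithmic update times for disks, rectangles, and fat boxes follow.

Their proof, which reappears in~\cite{BC25} and is the only one we know, has four stages. It approximates the vertex cover linear program (LP) by multiplicative weight updates. It implements each step with Eppstein's dynamic closest-pair technique~\cite{Epp95}. It shows, by perturbing the approximate LP solution, that this solution still yields a kernel. Finally, it recomputes periodically, with one parallel copy of the structure for each guess of $\OPT$.

\begin{problem}\label{prob}
Can the reduction be proved directly, without an LP solver or a closest-pair structure?
\end{problem}

\paragraph{Our contributions.}
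We answer Problem~\ref{prob} with a self-contained proof of Theorem~\ref{thm:main}, which implies~\eqref{eq:BC} for all values of the parameters. Of the four stages above, only periodic recomputation remains, and it needs no guess of $\OPT$. Table~\ref{table} compares the bounds. The same algorithm also maintains a bipartite matching (Theorem~\ref{thm:mcm}), for which~\cite{BC24} gives a separate algorithm based on Hopcroft--Karp.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Problem & Ratio & Update time in \cite{BC24} & Update time here & Reference\\
\midrule
MVC & $c(1+O(\eps))$ & $\OO\bigl(\frac{\tau_0(n)}{\gamma^2\eps^5}+\frac{T(n)}{\eps n}\bigr)$ & $\OO\bigl(\frac{\tau_0(n)}{\eps^2}+\frac{T(n)}{\eps n}\bigr)$ & Theorem~\ref{thm:main}\\[.5ex]
Bipartite MVC & $1+O(\eps)$ & $\OO(\tau_0(n)/\eps^7)$ & $\OO(\tau_0(n)/\eps^2)$ & Corollary~\ref{cor:bip}\\
Bipartite MCM & $1+O(\eps)$ & $\OO(\tau_0(n)/\eps^3)$ & $\OO(\tau_0(n)/\eps^2)$ & Theorem~\ref{thm:mcm}\\
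\bottomrule
\end{tabular}
\caption{\small Amortized update times. The first row sets $\delta=\gamma\eps^2$ in~\eqref{eq:BC}.}\label{table}
\end{table}

\paragraph{Our techniques and their sources.}
We let every vertex try to buy one of its neighbors, always bidding for a cheapest one. This is the classical auction of Bertsekas~\cite{Ber88} and of Demange, Gale, and Sotomayor~\cite{DGS86}, run on the bipartite double cover of the graph. See \cite{ALT21,Nis19,ZH23} for recent uses of auctions in matching algorithms. The relevance of the double cover to MVC goes back to Nemhauser and Trotter~\cite{NT75}. Cutting at a least populated level is also a known device: Faour and Kuhn~\cite{FK20} use it to turn an approximate bipartite matching into an approximate cover, and the kernel of~\cite{BC24} involves a similar choice. Faour, Fuchs, and Kuhn~\cite{FFK21} apply approximate covers of the double cover to MVC in distributed networks. Lazy recomputation with the help of a small vertex cover appears in the work of Gupta and Peng~\cite{GP13}. The search structure of Lemma~\ref{lem:search} is standard~\cite{AE99} and is also used in~\cite{BC24}.

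We add two observations. First, the auction can be started from the cover that we are already maintaining, and then its cost is proportional to the size of that cover rather than to $n$. Second, the purchases form disjoint paths and cycles, and the kernel can be read off from them. The paths and cycles also certify that the kernel has at most twice as many vertices as its \emph{own} minimum cover, which is what the static algorithm requires.

\section{Minimum Vertex Cover}

For a graph $G=(V,E)$ and $K\subseteq V$, let $\OPT(K)$ be the size of a minimum vertex cover of the induced subgraph $G[K]$, and let $\OPT=\OPT(V)$.

An \emph{arrow} is an ordered pair $(u,v)$ with $uv\in E$; its \emph{tail} is $u$ and its \emph{head} is $v$. An \emph{arrow system} is a set $M$ of arrows in which no two have the same tail and no two have the same head. It may contain both $(u,v)$ and $(v,u)$. A vertex meets at most two arrows of $M$, so meeting $m$ arrows of $M$ takes at least $m/2$ vertices. In particular, $|M|\le 2\,\OPT$.

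\subsection{An Auction Started from a Cover}

Fix an integer $k\ge1$. Each vertex $v$ has a \emph{price} $p(v)\in\{0,\dots,k\}$ and may be marked \emph{fresh}. An \emph{operation} changes one price or mark, finds a cheapest neighbor of a given vertex, or finds a fresh neighbor of a given vertex (or reports that there is none).

\begin{lemma}\label{lem:auction}
Suppose that all vertices are fresh and have price $0$, and that a vertex cover $C$ is given. With $O(k|C|)$ operations and additional time, we can find an arrow system $M$ and sets $P,Q\subseteq V$ such that
\begin{enumerate}
\item[(a)] whenever $uw\in E$, we have $u\in Q$ or $w\in P$ (for both orders of the endpoints);
\item[(b)] $|P|+|Q|\le(1+\frac1k)|M|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially no vertex has an owner. Run the following auction.
\begin{quote}
\begin{tabbing}
9.\ \ \= for \= \kill
for each $w\in C$ do\\
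\> if $w$ is fresh then $\bid(w)$\\
\> while $p(w)<k$ and $w$ has a fresh neighbor $u$ do $\bid(u)$\\[1.5ex]
$\bid(u)$:\\
1.\> mark $u$ as not fresh, and let $v$ be a cheapest neighbor of $u$\\
2.\> if $v$ does not exist or $p(v)=k$ then return\\
3.\> increase $p(v)$ by $1$ and make $u$ the owner of $v$\\
4.\> if this took $v$ away from a previous owner $u'$ then $\bid(u')$
\end{tabbing}
\end{quote}
A vertex bids only when it owns nothing. So the pairs $(u,v)$ in which $u$ owns $v$ always form an arrow system $M$, whose heads are exactly the vertices of positive price. Hence line~3 is executed $\sum_v p(v)\le k|M|\le 2k|C|$ times in total. Each call to $\bid$ from line~4 follows an execution of line~3, each call from the while loop reaches line~3, and there are at most $|C|$ other calls. This gives the bound on the number of operations.

We claim that at the end,
\begin{equation}\label{eq:claim}
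\text{if $uw\in E$ and $p(w)<k$, then $u$ owns a vertex of price at most $p(w)+1$.}
\end{equation}
Prices never decrease, so $p(w)<k$ held throughout. The vertex $u$ has made a call to $\bid$: either $u\in C$, or $w\in C$ and the while loop for $w$ ran out of fresh neighbors. Consider the last call $\bid(u)$. Because of $w$, it reached line~3, where $u$ acquired a vertex $v$ whose new price was at most $p(w)+1$. Nobody took $v$ afterwards, since $u$ would have bid again. So $p(v)$ has not changed since, and \eqref{eq:claim} follows.

Choose $t\in\{1,\dots,k\}$ such that at most $|M|/k$ vertices have price exactly $t$, and put
\[
P=\{v:(u,v)\in M,\ p(v)\ge t\},\qquad Q=\{u:(u,v)\in M,\ p(v)\le t\}.
\]
Each arrow of $M$ contributes $1$ to $|P|+|Q|$, or $2$ if its head has price $t$. This proves~(b). If $uw\in E$ and $w\notin P$, then $p(w)\le t-1<k$, so $u\in Q$ by~\eqref{eq:claim}. This proves~(a).
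\end{proof}

\subsection{Kernel via Paths and Cycles}

\begin{lemma}\label{lem:kernel}
Given $M,P,Q$ as in Lemma~\ref{lem:auction}, we can find in $O(|M|)$ time disjoint sets $R,K\subseteq V$ such that every edge meets $R$ or lies inside $K$, and
\[
|K|\le 2\,\OPT(K),\qquad |R|+\OPT(K)\le\bigl(1+\tfrac4k\bigr)\OPT .
\]
\end{lemma}

\begin{proof}
Let $H=P\cap Q$ and $X=(P\cup Q)\setminus H$. Put $b=|P|+|Q|-|M|$, so that
\[
|M|=2|H|+|X|-b\qquad\text{and}\qquad b\le |M|/k\le 2\,\OPT/k .
\]
If one endpoint of an edge is outside $P\cup Q$, then (a), applied in both orders, puts the other endpoint in $H$. Thus every edge meets $H$ or lies inside $X$.

The arrows of $M$ inside $X$ partition $X$ into directed cycles and some number $r$ of directed paths, where a single vertex counts as a path. There are $|X|-r$ such arrows. All other arrows of $M$ meet $H$, so $|M|\le |X|-r+2|H|$. That is, $r\le b$.

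Remove the last vertex from each path that has an odd number of vertices. Let $K$ be what remains of $X$, and let $R$ consist of $H$ and the removed vertices. Then $|R|\le |H|+b$, and every edge meets $R$ or lies inside $K$. The set $K$ is partitioned into cycles and paths with an even number of vertices. A vertex cover contains at least half of each of them, so $|K|\le2\,\OPT(K)$.

An arrow of $M$ with exactly one endpoint in $X$ enters the first vertex of one of the $r$ paths or leaves its last vertex. So the number of arrows of $M$ that avoid $X$ is at least
\[
|M|-(|X|-r)-2r\ =\ 2|H|-b-r\ \ge\ 2(|H|-b).
\]
A minimum vertex cover of $G$ therefore has at least $|H|-b$ vertices outside $X$, as well as at least $\OPT(K)$ vertices in $K$. Hence $\OPT\ge\OPT(K)+|H|-b\ge\OPT(K)+|R|-2b$, and $2b\le 4\,\OPT/k$.
\end{proof}

\subsection{Dynamic Geometric Vertex Cover}

Let $n$ be an upper bound on the number of objects present.\footnote{To have $n$ follow the current number of objects up to a constant factor, restart the structure whenever that number doubles or halves.} A \emph{detection structure} stores a set of at most $n$ objects under insertions and deletions, and answers whether a query object intersects some stored object. Each update or query takes $O(\tau_0(n))$ time, possibly amortized.

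\begin{lemma}\label{lem:search}
Given a detection structure, each operation of Lemma~\ref{lem:auction} on the intersection graph, and each insertion or deletion of an object, takes $O(\tau_0(n)\log(nk))$ amortized time.
\end{lemma}

\begin{proof}
Give each object a key of $O(\log(nk))$ bits: its price, followed by a unique identifier. Store the keys in a binary trie. At each node, keep a detection structure for the objects below that node. An update changes these structures along $O(1)$ root-to-leaf paths.

To find a cheapest neighbor of $u$, delete $u$ temporarily and query the root. If an intersection is detected, walk down to a leaf, going to the left child whenever it detects an intersection with $u$ and to the right child otherwise. The leaf holds the neighbor with the smallest key. A second trie, containing only the fresh objects, finds fresh neighbors in the same way.
\end{proof}

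\begin{theorem}\label{thm:main}
Let $c\ge1$ and $0<\eps\le1$. Suppose that a class $\CC$ of objects has
\begin{enumerate}
\item[(i)] a detection structure with $O(\tau_0(n))$ time per update and query, and
\item[(ii)] a static algorithm $\AAA$ that returns a $c$-approximate minimum vertex cover in time $T(n)$ on every set of $n$ objects of $\CC$ with $n\le2\,\OPT$, where $T(n)/n$ is nondecreasing.
\end{enumerate}
Then a $c(1+O(\eps))$-approximate minimum vertex cover of the intersection graph can be maintained under insertions and deletions of objects of $\CC$, with amortized update time
\[
O\Bigl(\frac{\tau_0(n)\log(n/\eps)}{\eps^2}+\frac{T(n)}{\eps n}\Bigr).
\]
\end{theorem}

\begin{proof}
By rescaling, assume $\eps\le\frac18$. Let $k=\lceil4/\eps\rceil$. We start with no objects, and maintain a vertex cover $S$ and the tries of Lemma~\ref{lem:search}. An inserted object is added to $S$, and to the tries as a fresh object of price $0$. A deleted object is removed from wherever it appears.

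The updates are grouped into phases. A phase that begins with $|S|=s$ lasts for $m=\lfloor\eps s\rfloor+1$ updates, and the last of them ends with a \emph{rebuild}:
\begin{enumerate}
\item Apply Lemma~\ref{lem:auction} with $C=S$, and then Lemma~\ref{lem:kernel}, to obtain $R$ and $K$.
\item Replace $S$ by $R\cup\AAA(K)$. The call is valid because $|K|\le2\,\OPT(K)$, and the result is a vertex cover because every edge meets $R$ or lies inside $K$.
\item Undo the changes that the auction made to prices, marks, and owners.
\end{enumerate}

\emph{Ratio.} Let $\OPT_0$ be the optimum at the beginning of a phase. Lemma~\ref{lem:kernel} gives
\[
s\le|R|+c\,\OPT(K)\le c(1+\eps)\OPT_0
\qquad\text{and}\qquad
s\le|R|+2\,\OPT(K)\le3\,\OPT_0 ,
\]
where the second bound uses only $\AAA(K)\subseteq K$. Before the update that triggers the next rebuild, there are at most $\eps s\le3\eps\,\OPT_0$ updates. Each changes $|S|$ and the optimum by at most $1$. So the ratio stays at most $(c(1+\eps)+3\eps)/(1-3\eps)=c(1+O(\eps))$.

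\emph{Time.} When the phase ends, $|S|\le s+m\le2m/\eps$. Also $|K|\le2\,\OPT\le2|S|$ and $|K|\le n$. The rebuild thus takes $O(k|S|)=O(m/\eps^2)$ operations, plus $T(|K|)\le|K|\cdot T(n)/n=O((m/\eps)\,T(n)/n)$ time for $\AAA$. Apply Lemma~\ref{lem:search} and divide by $m$.
\end{proof}

\subsection{Specific Results}

\paragraph{The theorem of Bhore and Chan.}
An algorithm that works whenever $n\le(2+O(\gamma))\,\OPT$ satisfies~(ii). Let $\delta>0$, as otherwise the time bound in~\eqref{eq:BC} is vacuous, and apply Theorem~\ref{thm:main} with $\eps'=\max\{\eps,\delta\}$ in place of $\eps$. Since $\delta\le\sqrt{\delta/\gamma}$, the ratio is within that of~\eqref{eq:BC}. So is the update time, because $1/\eps'\le1/\eps$ and
\[
\frac{\log(n/\eps')}{\eps'^2}\ \le\ \frac{\log(n/\delta)}{\delta\eps}\ =\ O\Bigl(\frac{\log n}{\delta^2\eps}\Bigr).
\]
This proves \cite[Theorem~1]{BC24} in full. The applications in~\cite{BC24} to disks, rectangles, and fat boxes consist of supplying (i) and (ii) for those classes, and they carry over unchanged.

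\paragraph{Bipartite graphs.}
Suppose that the objects are red or blue, and that only intersections between different colors count as edges. Our proofs used only the symmetry of the intersection relation, so they still apply. For~(i), keep one detection structure per color and query the one of the opposite color. For~(ii), return the smaller color class, which is a cover of size at most $n/2\le\OPT$.

\begin{corollary}\label{cor:bip}
Given a detection structure, a $(1+O(\eps))$-approximate minimum vertex cover of a bipartite intersection graph can be maintained in $O(\eps^{-2}\tau_0(n)\log(n/\eps))$ amortized time per update.
\end{corollary}

For disks in $\R^2$~\cite{KMRSS20} and for axis-aligned boxes in any fixed dimension~\cite{AE99}, detection structures with polylogarithmic $\tau_0(n)$ are known. The update time is then $\OO(1/\eps^2)$.

\section{Bipartite Maximum-Cardinality Matching}

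In the bipartite case, the auction has already computed a large matching.

\begin{theorem}\label{thm:mcm}
Given a detection structure, a $(1+O(\eps))$-approximate maximum matching of a bipartite intersection graph can be maintained in $O(\eps^{-2}\tau_0(n)\log(n/\eps))$ amortized time per update.
\end{theorem}

\begin{proof}
Run the structure of Corollary~\ref{cor:bip}. At a rebuild, the arrows of $M$ from red to blue form a matching, and so do those from blue to red. Keep the larger of the two. Let $\mu$ be the maximum matching size at that moment. By Lemma~\ref{lem:auction}(a), the two endpoints of any edge contribute at least $2$ to $|P|+|Q|$. Summing over a maximum matching gives $2\mu\le|P|+|Q|\le(1+\eps)|M|$. So our matching has at least $\mu/(1+\eps)$ edges.

Between rebuilds, discard a matched edge when one of its endpoints is deleted. The endpoints of a maximum matching form a vertex cover, so at most $3\eps\,\OPT_0\le6\eps\mu$ updates precede the one that triggers the next rebuild. Each changes the size of our matching and of the maximum matching by at most $1$. The ratio therefore remains $1+O(\eps)$.
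\end{proof}

\section{Conclusion}

One auction, restarted from the current cover, gives both the dynamic vertex cover reduction of Bhore and Chan and their bipartite matching theorem. We have not simplified their third theorem, on matching in non-bipartite intersection graphs, whose update time is exponential in $1/\eps$. Our argument does not cover that case, because an arrow system may consist of short odd cycles, and a matching inside them leaves one vertex of each cycle unmatched. It would be interesting to find an equally short proof for non-bipartite matching with polynomial dependence on $1/\eps$.

\end{document}
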